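\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{{\bf 1}}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Calder\'on-Zygmund decompositions near a set of matrices\\
and M\"uller's truncation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1999, S.~M\"uller proved that maps whose gradients approach a compact convex
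set $K\subset\R^{m\times n}$ in $L^1$ can be modified on small sets so that the
gradients approach $K$ uniformly. He asked whether quasiconvexity of $K$ is
enough. We show that it is not, for all $n\geq2$ and $m\geq 6$, even when $K$ is
polyconvex. A Calder\'on-Zygmund decomposition built on exact solutions of the
inclusion gives a substitute that is valid for every compact set. We also show
that the relaxation of a supremal functional need not be supremal.
\end{abstract}

\mb {\bf Key-words:} Calder\'on-Zygmund decomposition; Lipschitz truncation;
quasiconvex sets; differential inclusions; supremal functionals.

\tableofcontents

\bigskip\noindent
This paper is about the truncation of Sobolev maps whose gradients are close, in
the mean, to a compact set of matrices. We say that a non-empty compact set
$K\subset\R^{m\times n}$ has the \emph{sharp truncation property} $(ST)$ if, for
every sequence $u_j\in W^{1,1}_{loc}(\R^n;\R^m)$ with
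$\int\dist(Du_j,K)\,dx\to0$, there are Lipschitz maps $v_j$ such that
\begin{equation}\tag{$ST$}
\|\dist(Dv_j,K)\|_{L^\infty}\to0\qquad\text{and}\qquad |\{u_j\neq v_j\}|\to0 .
\end{equation}

One reason to study $(ST)$ comes from the theory of microstructure. A
minimizing sequence satisfies a constraint $Du\in K$ only in the mean, and one
wants to know whether the defects can be removed. Another comes from
variational problems in $L^\infty$, where a defect counts however small its
measure is.

\mb Let us recall what is known. Building on the work of F.-C.~Liu \cite{Liu}
and of E.~Acerbi and N.~Fusco \cite{AF}, K.~Zhang \cite{Z} obtained maps $v_j$
with $|\{u_j\ne v_j\}|\to0$ and $\|Dv_j\|_{L^\infty}\leq C\max_{A\in K}|A|$.
S.~M\"uller \cite{M1} proved that every compact convex set has $(ST)$. Weak
limits of the $u_j$ have their gradients in the quasiconvex hull $K^{qc}$, so
this hull is the natural candidate to replace the convex hull. M\"uller states
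in the abstract of \cite{M1} the following open problem.

\begin{center}
\emph{Does every compact quasiconvex set have the sharp truncation property?}
\end{center}

Later work has changed the differential constraint. D.~Gallenm\"uller \cite{G}
extended M\"uller's theorem, still for convex sets, to operators with a
potential of order one or two. Zhang's theorem was extended to closed forms in
\cite{Sc} and to symmetric divergence-free fields in \cite{BGS}. To our
knowledge the question above has remained open. We answer it in the negative.

\begin{thm}\label{main}
Let $n\geq2$ and $m\geq 6$. There is a compact polyconvex, hence quasiconvex,
set $K\subset\R^{m\times n}$ which does not have $(ST)$. More precisely, there
are $\delta_0,c_0>0$ and smooth maps $u_j$, supported in the unit ball and with
uniformly bounded gradients, such that
\begin{itemize}
\item[1.] $\int\dist(Du_j,K)\,dx\leq C/j$;
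\item[2.] for all large $j$, every Lipschitz map $v$ with
$\dist(Dv,K)\leq\delta_0$ a.e. satisfies $|\{u_j\neq v\}|\geq c_0$.
\end{itemize}
If $m\geq8$, the set $K$ can be chosen path-connected.
\end{thm}

The basic example is $K_0=T\cup\{0\}$, where $T$ is the torus formed by the
gradients of three resonant plane waves (see Subsection \ref{sets}). The three
directions are those of V.~\v Sver\'ak's example \cite{Sv}. The sets $T$ and
$\{0\}$ can be joined through a transition layer of arbitrarily small volume,
so they are not incompatible in the sense of J.~Ball and R.~James \cite{BJ}.
Nevertheless no gradient can stay uniformly close to $K_0$ and visit both.

\begin{thm}\label{rigid}
Let $n\geq 2$ and $m\geq6$. There is $\delta_0\in(0,1/8]$ with the following
property. If $\Omega\subset\R^n$ is open and connected and
$v\in W^{1,\infty}_{loc}(\Omega;\R^m)$ satisfies $\dist(Dv,K_0)\leq\delta_0$
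a.e., then
$$\text{either}\quad |Dv|\leq\delta_0\ \text{ a.e.},\qquad\text{or}\quad
\dist(Dv,T)\leq\delta_0\ \text{ a.e.}$$
\end{thm}

Our positive result, Theorem \ref{CZ} below, adapts the Calder\'on-Zygmund decomposition for Sobolev
functions of P.~Auscher \cite{A} and N.~Badr \cite{Ba}. The bad parts there are
$b_i=\chi_i(u-c_i)$, with $(\chi_i)$ a Whitney partition of unity. N.~Badr and
F.~Bernicot \cite{BB1} used the freedom in the choice of $c_i$ to put the pieces
in a prescribed class, namely Hardy-Sobolev atoms; see also \cite{BB2}. We use
the same freedom to control the good part, and we take for $c_i$ an exact
solution of the inclusion which approximates $u$ at the Whitney scale.

Call \emph{entire solution} a Lipschitz map $U:\R^n\to\R^m$ with
$DU\in K^{qc}$ a.e., and let $\mathcal R(DU)$ be the essential range of its
gradient. Set
$$K^\triangle=\Big\{\sum_{i=0}^nt_iA_i:\ A_i\in K^{qc},\ t_i\geq0,\
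\sum_{i=0}^n t_i=1\Big\},\qquad
K^\sharp=\overline{\bigcup_{U}\conv\mathcal R(DU)},$$
where the union is over entire solutions. Both sets lie between $K^{qc}$ and
$\conv K$.

\begin{thm}\label{CZ}
Let $K\subset\R^{m\times n}$ be compact and non-empty, let $\widetilde K$ be
$K^\triangle$ or $K^\sharp$, and let $\delta>0$. There is $C=C(K,\delta)$ such
that for every $u\in W^{1,1}_{loc}(\R^n;\R^m)$ with $\dist(Du,K)\in L^1$ there
is a Lipschitz map $g$ with $\dist(Dg,\widetilde K)\leq\delta$ a.e. and
$$|\{u\neq g\}|+\|Du-Dg\|_{L^1}\leq C\int\dist(Du,K)\,dx .$$
\end{thm}

\begin{cor}\label{pos}
A compact quasiconvex set $K$ has $(ST)$ in each of the following cases: $K$ is
convex; all entire solutions are affine; $m=n$ and $K$ consists of diagonal
matrices.
\end{cor}

The first case is M\"uller's theorem. The decomposition leaves $K^{qc}$ at one
step only, when the partition of unity averages neighbouring local solutions.
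Theorem \ref{main} shows that no other construction avoids this loss. Its proof
uses a similar local approximation by entire solutions. We attach to a map with
gradient near $K_0$ a local wavelength $\ell(x)$. Near an interface between the
two phases, $\ell$ would have to tend to zero like the side of a Whitney cube.
The resonance between the three waves forbids this.

\mb Theorem \ref{rigid} has consequences for $L^\infty$ variational problems.
On $Q=(-1,1)^n$, consider a supremal functional and its relaxation,
$$F(u)=\esssup_{Q}f(Du),\qquad
\overline F(u)=\inf\Big\{\liminf_j F(u_j):\ u_j\overset{*}{\rightharpoonup}u
\text{ in }W^{1,\infty}(Q;\R^m)\Big\}.$$
Lower semicontinuity of such functionals was studied in \cite{BJW}. For
vector-valued maps, $\overline F$ is known to be supremal under additional
assumptions on $f$; see \cite{PZ} and the references there. Some assumption is
needed.

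\begin{thm}\label{sup}
Let $n\geq2$ and $m\geq7$. There is a Lipschitz function
$f:\R^{m\times n}\to[0,\infty)$, tending to infinity at infinity, such that
$\overline F$ is not of the form $u\mapsto\esssup_Q h(x,u,Du)$ for any Borel
function $h$.
\end{thm}

For $m=1$ or $n=1$, quasiconvex sets are convex and have $(ST)$. We do not
decide M\"uller's question in the target dimensions $2\leq m\leq5$.

\mb The paper is organized as follows. Section 1 collects the definitions and
the Whitney covering that we need. Theorem \ref{CZ} and Corollary \ref{pos} are
proved in Section 2. Section 3 contains the counterexamples and the proofs of
Theorems \ref{rigid} and \ref{main}. Applications, including Theorem \ref{sup},
are in Section 4.

\section{Preliminaries}

Matrices carry the Euclidean norm. We write $B(x,r)$ for an open ball, $|E|$ for
Lebesgue measure, and $\M$ for the uncentered Hardy-Littlewood maximal operator
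over open balls, which is of weak type $(1,1)$. We use freely that two Sobolev
maps have the same gradient almost everywhere on the set where they agree.

\subsection{Quasiconvex and polyconvex sets}

A continuous function $f:\R^{m\times n}\to\R$ is quasiconvex if
$\int (f(A+D\varphi)-f(A))\,dx\geq0$ for all $A$ and all
$\varphi\in C_0^\infty(\R^n;\R^m)$. We denote by ${\bf m}(A)$ the vector of all
minors of $A$, including its entries.

\begin{df}
Let $K$ be compact. Its quasiconvex hull is
$$K^{qc}=\{A:\ f(A)\leq\max_Kf\ \text{ for all quasiconvex }f\}.$$
The set $K$ is quasiconvex if $K^{qc}=K$. It is polyconvex if
${\bf m}(A)\in\conv{\bf m}(K)$ implies $A\in K$.
\end{df}

Linear functions of ${\bf m}$ are quasiconvex. By separation, polyconvex sets
are quasiconvex and $K^{qc}\subset\conv K$. A quasiconvex set contains every
segment whose endpoints belong to it and differ by a matrix of rank one. The
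next statement is standard. It follows from Zhang's truncation \cite{Z} and
Morrey's lower semicontinuity theorem; see \cite[Section 4]{M2}.

\begin{prop}\label{closure}
Let $u_j\in W^{1,1}(B;\R^m)$, where $B$ is a ball. If $u_j\to U$ and
$\dist(Du_j,K)\to0$ in $L^1(B)$, then $U$ is Lipschitz and $DU\in K^{qc}$ a.e.
\end{prop}

\subsection{A Whitney partition of multiplicity $n+1$}

We need the classical Whitney partition in its simplicial form.

\begin{lem}\label{whitney}
Let $\Omega\subset\R^n$ be a non-empty open set of finite measure and let
$\rho(x)=\dist(x,\Omega^c)$. There are points $x_i\in\Omega$, with
$r_i=\rho(x_i)$, and a locally finite Lipschitz partition of unity $(\chi_i)$
of $\Omega$ such that
$$\supp\chi_i\subset\overline{B(x_i,r_i/4)},\qquad |\nabla\chi_i|\leq C/r_i,
\qquad \sum_ir_i^n\leq C|\Omega|,$$
and almost every point lies in at most $n+1$ of the supports. The constant $C$
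depends only on $n$.
\end{lem}

\dem Take the maximal closed dyadic cubes $P$ with
$\dist(P,\Omega^c)\geq4\diam P$. They cover $\Omega$, satisfy
$\dist(P,\Omega^c)\leq10\diam P$, and two of them which touch have sides in
ratio at most $2$. Call cell a face of one of these cubes which does not
properly contain a face of the same dimension of another one. The relative
interiors of the cells partition $\Omega$, and the boundary of a cell is a union
of cells.

Triangulate the cells by induction on the dimension, coning the boundary of
each cell from its center. If $P$ has side $l$, the simplices in $P$ have their
vertices in $(l/4)\mathbb Z^n$. So there are boundedly many of them and they are
uniformly non-degenerate. Let $x_i$ be the vertices and $\chi_i$ the piecewise
affine hat functions. The support of $\chi_i$ lies in the cubes containing
$x_i$, whose diameters are between $r_i/11$ and $r_i/4$. All the claims follow.
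\findem

\section{A Calder\'on-Zygmund decomposition near a compact set}

In this section $K$ is any non-empty compact set, $\Lambda=\max_{A\in K}|A|$ and
$d_u=\dist(Du,K)$. Entire solutions are $\Lambda$-Lipschitz. Unless stated
otherwise, constants depend only on $m$, $n$ and $\Lambda$.

\subsection{Local models}

The following lemma takes the place of the Poincar\'e inequality in the usual
decomposition.

\begin{lem}\label{model}
For every $\epsilon>0$ there is $\eta=\eta(K,\epsilon)>0$ with the following
property. Let $u\in W^{1,1}_{loc}(\R^n;\R^m)$ and let $B$ be a ball of radius
$r$ containing a point where $\M d_u\leq\eta$. Then there is an entire solution
$U$, which we call a model of $u$ on $B$, such that
$$\frac1{|B|}\int_B|u-U|\,dx\leq\epsilon r .$$
\end{lem}

\dem By scaling, $B$ is the unit ball. If the claim fails, there are
counterexamples $u_j$ with $\eta=1/j$, and we may assume $\int_Bu_j=0$. For each
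$t\geq1$, the mean of $d_{u_j}$ on $tB$ is at most $1/j$. Hence $(u_j)$ is
bounded in $W^{1,1}(tB)$, and a subsequence converges in $L^1_{loc}(\R^n)$. By
Proposition \ref{closure} the limit is an entire solution. This is a
contradiction.
\findem

\subsection{The decomposition}

{\bf Proof of Theorem \ref{CZ}:}
Let $s\in(0,1/4)$, to be chosen below. Put $\epsilon=s^{n+2}$ and take
$\eta\leq\min(1,\delta)$ as in Lemma \ref{model}. The open set
$\Omega=\{\M d_u>\eta\}$ satisfies
\begin{equation}\label{measure}
|\Omega|\leq C\eta^{-1}\int d_u\,dx,
\end{equation}
and $d_u\leq\eta$ a.e. outside $\Omega$. If $\Omega$ is empty we take $g=u$.
Otherwise we apply Lemma \ref{whitney}. Note that $\rho$ is bounded, and that
$\frac34r_i\leq\rho\leq\frac54r_i$ on $\supp\chi_i$. Since $B(x_i,2r_i)$ meets
$\Omega^c$,
\begin{equation}\label{local}
\int_{B(x_i,2r_i)}|Du|\,dx\leq Cr_i^n .
\end{equation}
Let $\psi_t$ be a standard mollifier supported in $B(0,t)$. We choose maps
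$U_i$ as follows:
\begin{itemize}
\item[--] if $\widetilde K=K^\triangle$, then $U_i$ is a model of $u$ on
$B(x_i,2r_i)$;
\item[--] if $\widetilde K=K^\sharp$, then $U_i=\psi_{sr_i}*u$.
\end{itemize}
Define
$$b_i=\chi_i(u-U_i),\qquad g=u-\sum_ib_i .$$

We begin with the bad parts. In both cases,
$$\int_{\supp\chi_i}\Big(|DU_i|+\frac{|u-U_i|}{r_i}\Big)dx\leq Cr_i^n.$$
In the first case this comes from the definition of a model. In the second it
comes from (\ref{local}) and the usual estimates for a mollifier. Therefore
$\|b_i\|_{L^1}\leq Cr_i^{n+1}$ and $\|Db_i\|_{L^1}\leq Cr_i^n$, so that
$\sum b_i$ converges in $W^{1,1}(\R^n)$. Thus $g\in W^{1,1}_{loc}$, we have
$g=u$ and $Dg=Du$ a.e. outside $\Omega$, and
$\|Du-Dg\|_{L^1}\leq C|\Omega|$. With (\ref{measure}), this gives the integral
estimate of the theorem.

It remains to locate $Dg$ in $\Omega$, where $g=\sum\chi_iU_i$. Fix
$x\in\Omega$ and a model $U$ of $u$ on $B(x,2\rho(x))$. We claim that
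\begin{equation}\label{close}
|U_i(x)-U(x)|\leq Cs\rho(x)\qquad\text{whenever }x\in\supp\chi_i .
\end{equation}
In the first case, $B(x,s\rho(x))$ lies in the two balls on which $U_i$ and $U$
are models. So the mean of $|U_i-U|$ on it is at most
$Cs^{-n}\epsilon\rho(x)$. As $U_i-U$ is $2\Lambda$-Lipschitz, (\ref{close})
follows. In the second case,
\begin{equation}\label{moll}
|U_i(x)-\psi_{sr_i}*U(x)|\leq Cs^{-n}\epsilon\rho(x),\qquad
|DU_i(x)-\psi_{sr_i}*DU(x)|\leq Cs^{-n-1}\epsilon ,
\end{equation}
and $|\psi_{sr_i}*U(x)-U(x)|\leq\Lambda sr_i$. This gives (\ref{close}) again.

Since $\sum\nabla\chi_i=0$ in $\Omega$, for almost every $x\in\Omega$ we have
$$Dg(x)=\sum_i\chi_i(x)DU_i(x)+\sum_i\big(U_i(x)-U(x)\big)\otimes\nabla\chi_i(x).$$
By (\ref{close}), the second sum has norm at most $Cs$. In the first case, the
first sum is a convex combination of at most $n+1$ points of $K^{qc}$, so it
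belongs to $K^\triangle$. In the second case, by (\ref{moll}), it is within $Cs$
of $\sum_i\chi_i(x)\,\psi_{sr_i}*DU(x)$, which belongs to
$\conv\mathcal R(DU)\subset K^\sharp$. We now choose $s$ so that the total error
is at most $\delta$. Then $\dist(Dg,\widetilde K)\leq\delta$ a.e. in $\R^n$, and
in particular $g$ is Lipschitz.
\findem

\noindent{\bf Proof of Corollary \ref{pos}:}
If $K^\sharp=K$, then $(ST)$ follows from Theorem \ref{CZ}, applied to $u_j$
with $\delta=\delta_j$ tending to zero slowly enough. The equality $K^\sharp=K$
is clear in the first two cases. In the third, an entire solution has the form
$(U_1(x_1),\dots,U_n(x_n))$. So $\mathcal R(DU)$ is a product of $n$ subsets of
$\R$. Its convex hull is obtained by filling in segments in one diagonal entry
at a time. These segments have rank-one directions, so they stay in $K$.
\findem

\section{The counterexamples}

\subsection{The sets $K_0$ and $K_1$}\label{sets}

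We identify $\R^6$ with $\C^3$. A matrix $F\in\R^{6\times2}$ then has three rows
$F_1,F_2,F_3\in\C^2$. For $z\in\C^3$, set
$$A(z)=\begin{pmatrix}z_1&0\\0&z_2\\z_3&z_3\end{pmatrix},\qquad
T=\{A(z_1,z_2,z_1z_2):\ |z_1|=|z_2|=1\},\qquad K_0=T\cup\{0\}.$$
Every element of $T$ has norm $2$. The periodic map
\begin{equation}\label{W}
W(x)=-i\big(e^{ix_1},e^{ix_2},e^{i(x_1+x_2)}\big)
\end{equation}
satisfies $DW\in T$ everywhere.

To obtain a connected set we add a fourth complex row. We regard $K_0$ as a
subset of $\R^{8\times2}$, with fourth row zero, and put
$$K_1=K_0\cup\left\{\begin{pmatrix}tA(1,1,1)\\ \sigma(t)\,(1,i)\end{pmatrix}:\
0<t<1\right\},\qquad \sigma(t)=1-e^{2\pi it}.$$
The added arc joins $0$ to $T$, so $K_1$ is compact and path-connected. For
larger $m$ and $n$, the sets $T$, $K_0$, $K_1$ are completed by zero rows and
zero columns. This preserves polyconvexity.

\begin{lem}\label{poly}
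The sets $K_0$ and $K_1$ are polyconvex.
\end{lem}

\dem For $p,q\in\C^2$ let $[p,q]=p_1q_2-p_2q_1$. Consider the equations
\begin{gather*}
F_{12}=0,\qquad F_{21}=0,\qquad F_{31}=F_{32},\\
F_{31}=[F_1,F_2],\qquad F_{11}=[F_3,\overline{F_2}],\qquad
F_{22}=[\overline{F_1},F_3].
\end{gather*}
They are linear in ${\bf m}(F)$. The first line says that $F=A(z)$. The second
then reads
$$z_3=z_1z_2,\qquad z_1=z_3\overline{z_2},\qquad z_2=z_3\overline{z_1}.$$
If $z_1=0$ or $z_2=0$, these force $z=0$. Otherwise they are equivalent to
$z_3=z_1z_2$ and $|z_1|=|z_2|=1$. So $K_0$ is exactly the set of solutions, and
it is polyconvex.

Now let ${\bf m}(F)=\int{\bf m}\,d\nu$, with $\nu$ a probability measure on
$K_1$. A row $\sigma(1,i)$ is a real $2\times2$ block with determinant
$|\sigma|^2$. Hence $\int|\sigma|^2d\nu=|\int\sigma\,d\nu|^2$, and $\sigma$ is
constant $\nu$-a.e. If this constant is not zero, $\nu$ is a Dirac mass. If it
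is zero, $\nu$ is carried by $K_0$ and $F\in K_0$.
\findem

\begin{lem}\label{entire}
Let $U:\R^2\to\C^4$ be Lipschitz with $DU\in K_1$ a.e. Then either $DU$ is a
constant matrix in $K_1\setminus T$, or $U_4$ is constant and
\begin{equation}\label{wave}
D(U_1,U_2,U_3)=A\big(c_1e^{i\lambda x_1},\,c_2e^{i\lambda x_2},\,
c_1c_2e^{i\lambda(x_1+x_2)}\big)
\end{equation}
for some $\lambda\in\R$ and $|c_1|=|c_2|=1$.
\end{lem}

\dem The function $U_4$ is holomorphic with bounded derivative, so its
derivative is constant. If this constant is not zero, $DU$ is a fixed point of
the arc. Otherwise $DU\in K_0$ a.e. Then
$\partial_2U_1=\partial_1U_2=(\partial_1-\partial_2)U_3=0$, and therefore
$$D(U_1,U_2,U_3)=A\big(f(x_1),g(x_2),h(x_1+x_2)\big)$$
with bounded measurable $f,g,h$. For almost all $(s,t)$ we have
$$|f(s)|=|g(t)|\in\{0,1\},\qquad f(s)g(t)=h(s+t).$$
So either $f=g=h=0$, or $|f|=|g|=1$ a.e. In the second case choose
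$\varphi\in C_0^\infty(\R)$ with $\int g\varphi\neq0$. The identity
$f(s)\int g\varphi=\int h(s+t)\varphi(t)\,dt$ shows that $f$ is smooth.
Likewise $g$ is smooth, and then so is $h$. Applying $\partial_s-\partial_t$
gives $f'(s)/f(s)=g'(t)/g(t)$. This quantity is therefore a constant, and it is
imaginary because $|f|=1$.
\findem

\subsection{The local wavelength}

In this subsection $\Omega\subset\R^2$ is open and $v:\Omega\to\C^4$ is locally
Lipschitz. Let $\phi(y)=(1-|y_1|)_+(1-|y_2|)_+$. For
$2r<\dist(x,\Omega^c)$, define
\begin{gather*}
a_k(x,r)=\int\phi(y)\,\partial_kv_k(x+ry)\,dy\quad(k=1,2),\\
a_4(x,r)=\int\phi(y)\,\partial_1v_4(x+ry)\,dy .
\end{gather*}
Since $\phi$ is Lipschitz with compact support, these functions are $C^1$ in
$(x,r)$. At a given point, their values and first derivatives are integrals of
$Dv$ against bounded kernels with compact support.

For the wave (\ref{wave}) one finds $a_4=0$ and
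\begin{equation}\label{akwave}
a_k(x,r)=c_ke^{i\lambda x_k}\kappa(\lambda r)\quad(k=1,2),\qquad
\kappa(t)=\Big(\frac{\sin(t/2)}{t/2}\Big)^2 .
\end{equation}
The even function $\kappa$ decreases from $1$ to $0$ on $[0,2\pi]$ and is at
most $\pi^{-2}$ on $[2\pi,\infty)$. So there is a unique $t_0>0$ with
$\kappa(t_0)=1/2$, and $\gamma=-2t_0\kappa'(t_0)$ is positive. We fix
$$\epsilon_0=\min\big(1/2,\ \gamma/2,\ t_0/12\big).$$

\begin{lem}\label{crit}
There are $\delta_1\in(0,1/4]$ and $R\geq2$ with the following property. Assume
that $\dist(Dv,K_1)\leq\delta_1$ a.e. in $\Omega$, and that
\begin{equation}\label{critical}
Rr<\dist(x,\Omega^c),\qquad |a_1(x,r)|=\tfrac12,\qquad |a_4(x,r)|\leq1 .
\end{equation}
Then $|a_4(x,r)|\leq\frac12$ and $a_2(x,r)\neq0$. Moreover, there is a sign
$\varsigma=\pm1$ such that, at $(x,r)$,
\begin{equation}\label{deriv}
\Big|\frac{r\nabla_xa_k}{a_k}-i\varsigma t_0e_k\Big|\leq\epsilon_0,\qquad
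\Big|\frac{r\partial_ra_k}{a_k}+\gamma\Big|\leq\epsilon_0\qquad(k=1,2).
\end{equation}
\end{lem}

\dem The statement is invariant under translations and under
$v\mapsto v(r\,\cdot)/r$. Suppose that it fails. Then there are maps $v^j$ on
$B(0,j)$, with $v^j(0)=0$ and $\dist(Dv^j,K_1)\leq1/j$, which satisfy
(\ref{critical}) at $(0,1)$ and violate the conclusion there. Along a
subsequence, $v^j\to U$ locally uniformly, and the gradients converge weakly$*$
on every ball. By Proposition \ref{closure} and Lemma \ref{poly}, $DU\in K_1$
a.e. The values at $(0,1)$ of $a_1,a_2,a_4$ and of their first derivatives
converge to those of $U$.

Thus $|a_1(0,1)|=1/2$ and $|a_4(0,1)|\leq1$ for $U$. The only constant matrix in
$K_1\setminus T$ with $|a_1|=1/2$ is the point $t=1/2$ of the arc, where
$a_4=2$. So Lemma \ref{entire} shows that $U$ is a wave, and
$\lambda=\pm t_0$ by (\ref{akwave}). For this wave $a_4=0$, $|a_2(0,1)|=1/2$,
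and the left-hand sides in (\ref{deriv}) vanish for the appropriate sign. Hence
the conclusion holds for $v^j$ when $j$ is large, a contradiction.
\findem

For the rest of this subsection, we assume $\dist(Dv,K_1)\leq\delta_1$ a.e. We
call $(x,r)$ \emph{critical} if it satisfies (\ref{critical}). By
(\ref{deriv}),
\begin{equation}\label{trans}
\partial_r|a_1|<0\quad\text{at every critical pair.}
\end{equation}
Since $|a_4|\leq1/2$ at such a pair, the critical set coincides nearby with
$\{|a_1|=1/2\}$. By the implicit function theorem, it is locally the graph of a
$C^1$ function of $x$.

A \emph{wavelength function} on an open set $D\subset\Omega$ is a continuous
$\ell:D\to(0,\infty)$ such that $(x,\ell(x))$ is critical for all $x\in D$. It
is automatically $C^1$. Two wavelength functions on a connected set which agree
at one point are equal.

The next proposition is the main step. Its last part is in the spirit of the
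theory of $\delta$-monotone maps \cite{Ko}.

\begin{prop}\label{noend}
Let $\ell$ be a wavelength function on an open disc $D$. Then $\ell$ is
$1$-Lipschitz and $\inf_D\ell>0$.
\end{prop}

\dem Differentiating $\log|a_1(x,\ell(x))|=-\log2$ gives
$${\rm Re}\,\frac{\nabla_xa_1}{a_1}
+{\rm Re}\,\frac{\partial_ra_1}{a_1}\ \nabla\ell=0 .$$
By (\ref{deriv}), $|\nabla\ell|\leq\epsilon_0/(\gamma-\epsilon_0)\leq1$.

The sign $\varsigma$ is locally constant along the graph of $\ell$, hence
constant. Since $D$ is simply connected, $a_k(x,\ell(x))$ has a $C^1$ argument
$\theta_k(x)$ for $k=1,2$, and
$$\nabla\theta_k={\rm Im}\,\frac{\nabla_xa_k}{a_k}
+{\rm Im}\,\frac{\partial_ra_k}{a_k}\ \nabla\ell .$$
So $|\ell\nabla\theta_k-\varsigma t_0e_k|\leq2\epsilon_0$. The map
$\theta=\varsigma t_0^{-1}(\theta_1,\theta_2):D\to\R^2$ therefore satisfies
\begin{equation}\label{conf}
|\ell\,D\theta-I|\leq 2\sqrt2\,\epsilon_0/t_0\leq 1/4 .
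\end{equation}

Suppose that $\inf_D\ell=0$. The continuous extension of $\ell$ to $\overline D$
then vanishes at some $x_0\in\partial D$, and $\ell(x)\leq|x-x_0|$ in $D$.
Choose $p,q\in D$ such that $x_0-p$ and $x_0-q$ are orthogonal. For $x\in D$
close to $x_0$ and $y\in\{p,q\}$, put
$$\tau_y=\frac{x-y}{|x-y|},\qquad I_y=\int_{[y,x]}\frac{ds}{\ell}.$$
Integrating (\ref{conf}) along the segment $[y,x]$ gives
$|\theta(x)-\theta(y)-I_y\tau_y|\leq I_y/4$. Subtracting the two relations, we
obtain
$$|\theta(q)-\theta(p)|\geq|I_p\tau_p-I_q\tau_q|-\tfrac14(I_p+I_q).$$
Let $x\to x_0$. Then $\tau_p\cdot\tau_q\to0$, so the right-hand side is at least
$(2^{-1/2}-\frac14-o(1))(I_p+I_q)$. Also $I_p\to\infty$ by Fatou's lemma,
because $\ell(x)\leq|x-x_0|$. The left-hand side does not depend on $x$. This is
a contradiction.
\findem

\subsection{Rigidity of the two phases}

{\bf Proof of Theorem \ref{rigid}:}
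We first take $n=2$ and $m=6$, and prove the statement with $\delta_1$ in place
of $\delta_0$. We add the component $v_4=0$, so that the previous subsection
applies with $a_4=0$. Call $(x,r)$ admissible if $Rr<\dist(x,\Omega^c)$. By
(\ref{trans}), the function $r\mapsto|a_1(x,r)|$ can only cross the value $1/2$
downwards. So, for admissible $(x,r)$,
\begin{equation}\label{mono}
|a_1(x,r)|\geq\tfrac12\quad\Longrightarrow\quad
|a_1(x,r')|>\tfrac12\ \text{ for all }0<r'<r .
\end{equation}
Let $E$ be the set of $x\in\Omega$ such that $|a_1(x,r)|>1/2$ for some
admissible $r$. It is open. By (\ref{mono}), if $x\in\Omega\setminus E$ then
$|a_1(x,r)|<1/2$ for all admissible $r$.

We claim that $E$ is relatively closed. Otherwise, let
$x_*\in\Omega\cap\partial E$ and fix an admissible $r_*$. For some $s>0$ and all
$x\in B(x_*,3s)$, the pair $(x,r_*)$ is admissible and $|a_1(x,r_*)|<1/2$. Pick
$y\in E\cap B(x_*,s)$ and let $D=B(y,\dist(y,E^c))$. Then $D\subset E$,
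$\overline D\subset B(x_*,3s)$, and $\partial D$ contains a point
$x_0\notin E$.

For $x\in D$, by (\ref{mono}), there is exactly one $\ell(x)\in(0,r_*)$ with
$|a_1(x,\ell(x))|=1/2$. By (\ref{trans}) and the implicit function theorem,
$\ell$ is a wavelength function on $D$. For each $r\in(0,r_*)$ we have
$|a_1(x_0,r)|<1/2$. The same inequality holds at points $x\in D$ near $x_0$, and
then $\ell(x)<r$ by (\ref{mono}). Thus $\ell(x)\to0$ as $x\to x_0$, which
contradicts Proposition \ref{noend}.

Hence $E=\emptyset$ or $E=\Omega$. For almost every $x$,
$|a_1(x,r)|\to|\partial_1v_1(x)|$ as $r\to0$. This limit is at most $1/4$ if
$|Dv(x)|\leq\delta_1$, and at least $3/4$ if $\dist(Dv(x),T)\leq\delta_1$. The
first possibility therefore holds a.e. if $E=\emptyset$, and the second holds
a.e. if $E=\Omega$.

In general we take $\delta_0=\delta_1/2$. Let $\chi$ be the characteristic
function of $\{\dist(Dv,T)\leq\delta_0\}$. Let $\tau=e_1$, or $\tau=e_1+e_j$
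with $3\leq j\leq n$. For almost every $y$, consider the first six components of
$$(s,t)\mapsto v(y+s\tau+te_2).$$
Almost everywhere, the gradient of this planar map is within $2\delta_0$ of any
point of $K_0$ which is within $\delta_0$ of $Dv$, because the last $n-2$
columns of $K_0$ vanish. By the planar case, $\chi$ is a.e. constant on each
component of almost every such slice. So $\partial_\tau\chi=\partial_2\chi=0$ in
the sense of distributions. These directions span $\R^n$, and $\chi$ is
constant.
\findem

\subsection{Failure of sharp truncation}

{\bf Proof of Theorem \ref{main}:}
We regard the map $W$ of (\ref{W}) as a map from $\R^n$ to $\R^m$. For $j\geq2$,
let $\zeta_j\in C_0^\infty(B(0,1))$ satisfy $0\leq\zeta_j\leq1$, $\zeta_j=1$ on
$B(0,1-1/j)$ and $|\nabla\zeta_j|\leq 2j$. Put
$$u_j(x)=j^{-1}\zeta_j(x)\,W(jx).$$
The gradients $Du_j$ are uniformly bounded. They belong to $T$ on $B(0,1-1/j)$
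and vanish outside $B(0,1)$. This proves item 1, both for $K_0$ and for $K_1$.

\mb\emph{The set $K_0$.} Let $\dist(Dv,K_0)\leq\delta_0$ a.e. By Theorem
\ref{rigid} there are two cases. If $|Dv|\leq\delta_0$ a.e., then
$Dv\neq Du_j$, and hence $v\neq u_j$, a.e. in $B(0,1/2)$. If
$\dist(Dv,T)\leq\delta_0$ a.e., then $v\neq u_j$ a.e. outside $B(0,1)$. So item
2 holds with $c_0=|B(0,1/2)|$. With Lemma \ref{poly}, this proves the first part
of the theorem.

\mb\emph{The set $K_1$.} We first show that, if $w:\R^2\to\C^4$ satisfies
$\dist(Dw,K_1)\leq\delta_1$ a.e. and has one critical pair $(x_*,r_*)$, then
\begin{equation}\label{infinite}
|\{Dw\neq0\}|=\infty .
\end{equation}
Let $D$ be the largest open disc centered at $x_*$, possibly the whole plane, on
which there is a wavelength function $\ell$ with $\ell(x_*)=r_*$. Suppose that
$D$ is bounded. By Proposition \ref{noend}, $\ell$ extends to a positive
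continuous function on $\overline D$. Its graph consists of critical pairs,
since the critical set is closed in $\R^2\times(0,\infty)$.

Each point of $\partial D$ is then the center of a small disc carrying a
wavelength function which agrees with $\ell$ on $\overline D$. If two of these
small discs meet, their intersection is connected and meets the segment between
their centers, which lies in $\overline D$. So the local extensions agree with
each other. By compactness, $\ell$ extends to a larger disc, a contradiction.
Hence $D=\R^2$.

Now $|a_1(x,\ell(x))|=1/2$ for every $x$, while $\phi$ and $Dw$ are bounded. It
follows that $\M\ind_{\{Dw\neq0\}}\geq c>0$ everywhere. The weak type $(1,1)$ of
$\M$ gives (\ref{infinite}).

Let $v$ satisfy $\dist(Dv,K_1)\leq\delta_0$ a.e., and suppose that
$|\{u_j\neq v\}|<c_0$. We show that this is impossible if $c_0$ is small and $j$
is large. By Fubini's theorem there is $x'\in\R^{n-2}$, with $|x'|<1/4$, such
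that the slice $v(\cdot,x')$ differs from $u_j(\cdot,x')$ on a set $N$ of area
at most $Cc_0$, and such that its first eight components form a map $w$ with
$\dist(Dw,K_1)\leq\delta_0$ a.e. (If $n=2$, no slicing is needed.) By the weak
type $(1,1)$ of $\M$, there is $x\in\R^2$ with $|x|<1/4$ and
$\M\ind_N(x)\leq C'c_0$.

Let $t_0/(2j)\leq r\leq2t_0/j$. For large $j$, we have $\zeta_j(\cdot,x')=1$ on
$B(x,2r)$. By (\ref{akwave}), the averages of $w$ satisfy
$$\big|\,|a_1(x,r)|-\kappa(jr)\big|+|a_4(x,r)|\leq C''c_0 .$$
Recall that $\kappa(t_0/2)>1/2>\kappa(2t_0)$. If $c_0$ is small, the
intermediate value theorem gives a critical pair $(x,r)$, and (\ref{infinite})
holds. But $Dw=0$ a.e. outside the union of $N$ and the unit disc. This
contradiction proves item 2 for $K_1$.
\findem

\begin{rem}
The failure of $(ST)$ is stable. Every compact set which contains $K_0$ and lies
in its $\delta_0/2$-neighbourhood fails $(ST)$, with the same sequence. Let
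$P(F)$ be the sum of the squared moduli of the linear functions of ${\bf m}(F)$
which define $K_0$. For small $t>0$, the set $\{P\leq t\}\cap\{|F|\leq3\}$ is
such a counterexample. It is polyconvex and contains $K_0$ in its interior.
\end{rem}

\section{Applications}

\subsection{Young measures and differential inclusions}

Here $n\geq2$ and $m\geq6$. One could weaken $(ST)$ and ask only that $Dv_j$
generate the same Young measure as $Du_j$. This weaker property also fails. Let
$\nu_T$ be the image of the Haar measure of the $2$-torus under
$(z_1,z_2)\mapsto A(z_1,z_2,z_1z_2)$, and let $\nu_0$ be the Dirac mass at the
zero matrix.

\begin{cor}
The measure $\nu=\frac12(\nu_T+\nu_0)$ is a homogeneous gradient Young measure
supported in the polyconvex set $K_0$. On a connected open set, it is not
generated by any sequence with
$\limsup_j\|\dist(Dv_j,K_0)\|_{L^\infty}<\delta_0$.
\end{cor}

\dem The measure $\nu_T$ is generated by $DW(jx)$ and has barycenter $0$. By
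\cite{KP}, a compactly supported probability measure is a homogeneous gradient
Young measure if and only if it satisfies Jensen's inequality for all
quasiconvex functions. This holds for $\nu_T$ and $\nu_0$, which have the same
barycenter, and hence for $\nu$.

Given a sequence as in the statement, the same alternative of Theorem
\ref{rigid} holds along a subsequence. The Young measure it generates therefore
gives no mass to one of the sets $T$ and $\{0\}$.
\findem

Let $O$ be an open set of matrices and let $G$ lie in the rank-one convex hull
of a compact subset of $O$. S.~M\"uller and V.~\v Sver\'ak \cite{MS} proved that
the inclusion $Dv\in O$ then has Lipschitz solutions with boundary values $Gx$.
The quasiconvex hull cannot be used here, even at interior points.

\begin{cor}
Let $O=\{F:\dist(F,T)<\delta_0\}$. Every $G$ with $|G|<\delta_0$ lies in the
quasiconvex hull of a compact subset of $O$. However, on no non-empty bounded
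open set $\Omega$ is there a Lipschitz map with $Dv\in O$ a.e. and $v=Gx$ on
$\partial\Omega$.
\end{cor}

\dem The maps $Gx+W(jx)/j$ have gradients in $G+T\subset O$ and converge to
$Gx$. So $G\in(G+T)^{qc}$ by Proposition \ref{closure}. If $v$ existed, its
extension by $Gx$ to $\R^n$ would contradict Theorem \ref{rigid}.
\findem

\subsection{Relaxation of supremal functionals}

{\bf Proof of Theorem \ref{sup}:}
Let $G$ be the matrix whose only non-zero entry is $G_{71}=1$, and set
$f=\dist(\cdot,T\cup\{G\})$. We have $\overline F(Gx)=0$. Using the sequence
$W(jx)/j$, we also have $\overline F(0)=0$. Let
$$u(x)=\max(x_1,0)\,e_7 .$$
This map equals $0$ on one half of $Q$ and $Gx$ on the other half. If
$\overline F$ had a supremal representation, it would follow that
$\overline F(u)\leq0$. We show that $\overline F(u)\geq\delta_0$.

Let $F(v)\leq\delta_0$. After replacing the seventh component of $v$ by zero, we
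get a map whose gradient is within $\delta_0$ of $K_0$. By Theorem \ref{rigid},
either $\dist(Dv,T)\leq\delta_0$ a.e., or $|Dv-G|\leq\delta_0$ a.e. Thus the
real function $\partial_1v_7$ takes almost all its values in
$[-\delta_0,\delta_0]$, or almost all its values in
$[1-\delta_0,1+\delta_0]$. Along a subsequence, this alternative passes to
weak$*$ limits. The map $u$ satisfies neither condition, so it is not a weak$*$
limit of maps with $F\leq\delta_0$.
\findem

\end{document}
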